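\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathcal{R}_q}
\newcommand{\II}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\Large\bf Optimal dividends for an unknown\\ spectrally negative L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known solutions of de Finetti's dividend problem for a spectrally negative L\'evy process, with or without a ceiling on the dividend rate, are expressed through scale functions. They can only be used when the law of the surplus is known.

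We consider a company that does not know this law, observes only its own surplus, and may be ruined while it learns. We construct one explicit rule whose loss against the fully informed optimum tends to zero with the discount rate $q$, although the optimum itself grows like $1/q$. This holds for every process that satisfies Cram\'er's condition and has mean below the ceiling, with no assumption on the shape of the L\'evy measure. Under a strengthened Cram\'er condition the loss is at most $(K+o(1))\,q\log^3(1/q)$ for an explicit $K$, and we prove that $K$ is the best possible constant. When the mean exceeds the ceiling, the loss of any such rule grows faster than $\log(1/q)$, and every faster rate is attainable. For heavy-tailed claims no rule guarantees any rate of learning.
\end{abstract}

\section{Introduction and main results}

Fluctuation theory has produced explicit solutions of de Finetti's dividend problem \cite{dF} for wide classes of L\'evy processes. These solutions take the L\'evy triplet as an input. An insurance company, however, has to infer its triplet from a single trajectory, and an early mistake may ruin it. The purpose of this article is to determine what this costs. We begin with the model.

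Let $X=\{X_t:t\ge0\}$ be a spectrally negative L\'evy process, started from $x>0$ under $\P_x$, with non-monotone paths and mean $\mu=\E_0[X_1]\in(0,\infty)$. Its Laplace exponent is
\[
\psi(s)=\log\E_0[\e^{sX_1}]=\mu s+\tfrac12\sigma^2s^2+\int_{(0,\infty)}(\e^{-sz}-1+sz)\,\nu(\D z).
\]
We write $\tau_0=\inf\{t>0:X_t<0\}$ and $p(x)=\P_x(\tau_0=\infty)$.

A dividend strategy $\pi$ is a left-continuous, non-decreasing, adapted process $L$ with $L_0=0$. The controlled surplus is $U=X-L$, and ruin occurs at $\sigma^\pi=\inf\{t>0:U_t<0\}$. Fix a ceiling $\delta\in(0,\infty]$. If $\delta=\infty$, a strategy is admissible when no lump sum exceeds the available surplus. If $\delta<\infty$, we require $L_t=\int_0^t\ell_s\,\D s$ with $0\le\ell_s\le\delta$ and, as in \cite{KLP}, we assume that
\begin{equation}\tag{\textbf{H}}\label{H}
\text{$\delta$ is smaller than the drift of $X$ if $X$ has bounded variation.}
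\end{equation}
For $\delta=\infty$ this assumption is void. Given a discount rate $q>0$, put
\[
v_\pi(x)=\E_x\Big[\int_{[0,\sigma^\pi]}\e^{-qt}\,\D L_t\Big],\qquad v_*(x)=\sup_\pi v_\pi(x).
\]

Much is known when the law of $X$ is given. For $\delta=\infty$, building on Avram, Palmowski and Pistorius \cite{APP}, Loeffen \cite{Loeffen} showed that reflection at a barrier is optimal if $\nu$ has a completely monotone density. Loeffen and Renaud \cite{LR} weakened this to log-convexity of the tail. For $\delta<\infty$, Kyprianou, Loeffen and P\'erez \cite{KLP} showed under complete monotonicity that a refraction strategy is optimal: one pays at rate $\delta$ above a threshold and pays nothing below it. This extended the Brownian results of \cite{AT,JS}. Without shape assumptions several bands may be needed; see \cite{AM}.

Much less is known otherwise, and Bai, Gamage, Ma and Wang \cite{BGMW} describe the problem with unknown parameters as a longstanding challenge. They propose reinforcement learning for diffusions, trained on repeated trajectories. Shimizu and Shiraishi \cite{SS} estimate the optimal barrier from a sample observed beforehand. Bayesian versions for Brownian motion with unknown drift are studied in \cite{DA,LST}, and a worst-case version in \cite{CCY}. Regret bounds for learning along one trajectory have been obtained for ergodic problems without ruin \cite{ACKLP,CST,PYY}. The best of these are logarithmic upper bounds in parametric Brownian models. We know of no earlier regret bound, upper or lower, for learning along the controlled trajectory in de Finetti's problem.

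By a \emph{rule} $\pi$ we mean a family, indexed by $q$, of measurable non-anticipating maps from paths of $X$ to admissible dividend streams. A rule may use $q$, $\delta$ and $x$, but not the law of $X$. Its \emph{regret} under a given law is
\[
\Reg(\pi)=v_*(x)-v_\pi(x).
\]
It is thus compared with the best of all admissible strategies for the true law. The effective horizon is $1/q$, so we let $q\downarrow0$. Throughout,
\[
\Lambda=\log(1/q).
\]
We use Cram\'er's condition in the form
\begin{equation}\tag{\textbf{C}}\label{C}
0<\psi(-s)<\infty\quad\text{for some }s>0.
\end{equation}
There is then a unique adjustment coefficient $R>0$ with $\psi(-R)=0$. For the exact constant we need
\begin{equation}\tag{\textbf{C+}}\label{C+}
\begin{gathered}
\text{\eqref{C} holds, $\psi(-s)<\infty$ for some $s>2R$, and}\\
\text{$-R$ is the only zero of $\psi$ in the strip $-2R\le\re z\le-R$.}
\end{gathered}
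\end{equation}
The condition on the zeros is automatic for the L\'evy measures treated in \cite{KLP,Loeffen,LR}; see Remark \ref{examples}. Under \eqref{C} and for $\delta>\mu$ we shall see that
\begin{equation}\label{size}
v_*(x)=\frac{\mu p(x)}{q}-\frac{2p(x)}{R}\Lambda+O(1).
\end{equation}

Fix any function $\omega=\omega(q)\le\log\Lambda$ that tends to infinity, however slowly. In Section \ref{sec2} we define a rule $\hat\pi$ which refracts (or reflects, if $\delta=\infty$) the surplus at an explicit empirical threshold. Besides the observed path it uses only $q$, $\delta$ and $\omega$.

\begin{theorem}\label{main}
Let $X$ be any process satisfying \eqref{C} and \eqref{H}.
\begin{description}
\item[(i)] If $\delta>\mu$, then $\Reg(\hat\pi)=O(q^\kappa)$ for some $\kappa>0$ depending on $X$.
\item[(ii)] If $\delta>\mu$ and \eqref{C+} holds, then
\[
\limsup_{q\downarrow0}\frac{\Reg(\hat\pi)}{q\Lambda^3}\le K(X):=\frac{2\,p(x)\,\psi(-2R)}{R^3\,\psi'(-R)^2}.
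\]
\item[(iii)] If $\delta<\mu$, then $\Reg(\hat\pi)=O(\omega\Lambda)$.
\end{description}
\end{theorem}

The second theorem shows that the constant in (ii) is optimal, that the factor $\omega$ in (iii) cannot be removed, and that some tail condition is indispensable.

\begin{theorem}\label{converse}
\leavevmode
\begin{description}
\item[(i)] Let $X$ satisfy the assumptions of Theorem \ref{main}(ii) and let $\varepsilon>0$. There is an exponential family $(X^\theta)_{|\theta|<\theta_0}$ of processes satisfying the same assumptions, with $X^0=X$, such that for every rule $\pi$ and Lebesgue-almost every $\theta$, the regret under $X^\theta$ satisfies
\[
\limsup_{q\downarrow0}\frac{\Reg(\pi)}{q\Lambda^3}\ge(1-\varepsilon)K(X^\theta).
\]
\item[(ii)] Let $\delta<\infty$. Suppose a rule has regret $O(q^{-1/2})$ for every process satisfying \eqref{C}, \eqref{H} and $\mu<\delta$. Then $\Reg(\pi)/\Lambda\to\infty$ for every process satisfying \eqref{C} and $\mu>\delta$.
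\item[(iii)] For every rule $\pi$ and every positive function $\varepsilon(q)\to0$ there is a Cram\'er--Lundberg process with completely monotone claim density, satisfying \eqref{H} and $0<\mu<\delta$, for which $\limsup_{q\downarrow0}q\,\Reg(\pi)/\varepsilon(q)=\infty$.
\end{description}
\end{theorem}

In Theorem \ref{converse}(i) the rule may be designed for the family $(X^\theta)$. Thus $\hat\pi$, which knows nothing, does essentially as well as a rule that knows the law up to one real parameter. Note also that $K$ does not depend on $\delta\in(\mu,\infty]$. We do not treat the boundary case $\delta=\mu$, and we do not determine the best $\kappa$ when \eqref{C+} fails.

The order $q\Lambda^3$ has a simple informal explanation. The best threshold is about $2\Lambda/R$, so at time $t$ it is known to within $\Lambda/\sqrt t$. A small error $\xi$ costs $qR\xi^2/2$ per unit time, and integrating $q\Lambda^2/t$ up to time $1/q$ gives $q\Lambda^3$. There are two obstacles to a proof. A threshold that is too low costs exponentially in the error, so the rule needs a safety margin. And the lower bound must cover strategies which have no threshold at all. For the latter we show that the average level at which a good strategy pays is necessarily a good estimator of $2\Lambda/R$.

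Several ingredients are borrowed. The values of refraction strategies, and the idea of minimising the function $h$ below, come from \cite{KL,KLP}. Estimating $R$ by an empirical root goes back to Grandell \cite{Grandell}. Clipped estimates on a geometric time grid are used in \cite{ACKLP,PYY}. The three parts of Theorem \ref{converse} are modelled, respectively, on the almost-everywhere bounds of Le Cam and Rissanen \cite{Rissanen,vdV}, the change of measure of Lai and Robbins \cite{LaiR}, and the slow-rate constructions of Devroye \cite{Devroye}.

The paper is organised as follows. Section \ref{sec2} uses scale functions to find a nearly optimal threshold, and then defines $\hat\pi$. Section \ref{sec3} compares $\hat\pi$ with all admissible strategies and proves Theorem \ref{main}. Section \ref{sec4} proves Theorem \ref{converse}. The proof of the verification lemma is in the appendix.

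\section{Scale functions and a candidate rule}\label{sec2}

Unless stated otherwise we assume \eqref{C}, \eqref{H} and $\delta>\mu$, and we take $q$ small. Positive constants $c$ and $C$ may depend on $X$, $\delta$ and $x$, but not on $q$ or on time.

Let $\Phi$ and $-R_q$ be the positive and negative roots of $\psi=q$, and put $m=|\psi'(-R)|$. Then $\Phi=q/\mu+O(q^2)$ and $0\le R_q-R=O(q)$. The scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and increasing on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. We write $W'$ for its right derivative. The following facts are standard \cite{KKR}.
\begin{itemize}
\item $W'/W-\Phi$ is non-negative and non-increasing on $(0,\infty)$, being the tail of an excursion height measure. Also $\e^{-\Phi y}W(y)\to1/\psi'(\Phi)$ as $y\to\infty$.
\item $W^{(q)}(y)$ is increasing and analytic in $q$. The function $W^{(0)}=p/\mu$ is a multiple of a renewal function, and hence subadditive.
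\item $\e^{-q(t\wedge\tau_0)}W(X_{t\wedge\tau_0})$ is a martingale.
\end{itemize}

\begin{lemma}\label{expansion}
There is $\gamma\in(0,R/2]$ such that, uniformly for small $q$ and $y\ge1$,
\[
W'(y)=\frac{\Phi}{\psi'(\Phi)}\e^{\Phi y}+\frac{R_q}{|\psi'(-R_q)|}\e^{-R_qy}+O\big(\e^{-(R+\gamma)y}\big).
\]
Under \eqref{C+} we may, and do, take $\gamma=R/2$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
With $\bar\nu(y)=\nu(y,\infty)$ we have
\begin{equation}\label{ladder}
\frac{\psi(z)}z=\mu+\frac{\sigma^2z}2+\int_0^\infty(1-\e^{-zy})\bar\nu(y)\,\D y.
\end{equation}
The real part is at least $\mu$ when $\re z\ge0$. Moreover $\liminf|\psi(z)/z|\ge\mu$ as $|\im z|\to\infty$, uniformly on closed vertical strips in the domain of analyticity. For $\sigma>0$ this holds because the integral is $o(|z|)$. For $\sigma=0$, split the integral at a small $\epsilon$. The first piece has real part at least $-C\int_0^\epsilon y\bar\nu(y)\D y$, and the second tends to $\int_\epsilon^\infty\bar\nu(y)\D y$ by the Riemann--Lebesgue lemma. So each such strip contains finitely many zeros of $\psi$.

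If $z$ is not real and $-R\le\re z<0$, then $\re\psi(z)\le\psi(\re z)\le0$. Equality in the first inequality forces $\sigma=0$ and $\nu$ to be carried by $(2\pi/|\im z|)\mathbb N$. In that case $\im\psi(z)$ is $\im z$ times the drift of $X$, which is not zero. We can therefore fix $\gamma$ so that $\psi$ is analytic on $\re z\ge-R-2\gamma$ and has only the simple zeros $0$ and $-R$ there. Under \eqref{C+}, $\gamma=R/2$ will do. By Rouch\'e's theorem, the only zeros of $\psi-q$ in the strip $-R-2\gamma\le\re z\le1$ are $\Phi$ and $-R_q$. The function $(z-\Phi)/(\psi(z)-q)$ is bounded in this strip away from $-R$, uniformly in $q$.

This function is the Laplace transform of a measure with density $V=W'-\Phi W$ on $(0,\infty)$. Let $\rho$ be a smooth probability density supported in $[0,1]$ and let $\epsilon\le1/2$. Convolution with $\rho_\epsilon=\epsilon^{-1}\rho(\cdot/\epsilon)$ multiplies the transform by a factor of size $O((1+\epsilon^2|z|^2)^{-1})$. Inverting on $\re z=1$ and moving the contour to $\re z=-R-2\gamma$ gives, for $y\ge1$,
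\[
(V*\rho_\epsilon)(y)=\frac{R_q+\Phi}{|\psi'(-R_q)|}\e^{-R_qy}(1+O(\epsilon))+O\big(\epsilon^{-1}\e^{-(R+2\gamma)y}\big).
\]
On $[\frac12,\infty)$ we have $W'/W\le4\log(W^{(1)}(\frac12)/W^{(0)}(\frac14))=:C_1$. Since $V/W$ is non-increasing, so is $\e^{-C_1y}V(y)$ on this half-line. Hence
\[
\e^{-C_1\epsilon}(V*\rho_\epsilon)(y+\epsilon)\le V(y)\le\e^{C_1\epsilon}(V*\rho_\epsilon)(y).
\]
Taking $\epsilon=\e^{-\gamma y}/2$ determines $V(y)$ up to $O(\e^{-(R+\gamma)y})$. The lemma follows from $W'=V+\Phi W$ and $W(y)=\e^{\Phi y}\big(1/\psi'(\Phi)-\int_y^\infty\e^{-\Phi z}V(z)\D z\big)$.
\end{proof}

We turn to refraction strategies. For $\delta<\infty$ let $Y_t=X_t-\delta t$, let $\mathbb W$ be its $q$-scale function, and let $\varphi$ be the positive root of $\psi(\varphi)-\delta\varphi=q$. Since $Y$ has negative mean, $\varphi=\varphi_0+O(q)$ with $\varphi_0>0$. Let $\zeta$ be an exponential variable of rate $\varphi$. For $\delta=\infty$ put $\zeta=1/\varphi=1/\varphi_0=0$. Define $\II_bf(y)=0$ for $y\le b$ and, for $y>b$,
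\[
\II_bf(y)=\delta\,\E_y\int_0^{\tau_b^Y}\e^{-qt}f(Y_t)\,\D t\quad(\delta<\infty),\qquad
\II_bf(y)=\int_b^yf(z)\,\D z\quad(\delta=\infty),
\]
where $\tau_b^Y$ is the first passage time of $Y$ below $b$. For $\delta<\infty$ the resolvent formula of \cite{KKR} reads
\begin{equation}\label{resolvent}
\II_bf(y)=\frac\delta\varphi\,\mathbb W(y-b)\,\E f(b+\zeta)-\delta\int_b^y\mathbb W(y-z)f(z)\,\D z.
\end{equation}
The expected time that $Y$ spends in a unit interval is bounded, and $Y$ rises by $z$ with probability $\e^{-\varphi_0z}$. So for every $\delta$,
\begin{equation}\label{Ibound}
|\II_bf(y)|\le C\sum_{i\ge0}\e^{-c(b+i-y)^+}\sup_{[b+i,b+i+1]}|f|.
\end{equation}
Let $v_b$ be the value of refraction at $b$, understood as reflection when $\delta=\infty$. By \cite[(10.25)]{KL} and \eqref{resolvent} for $\delta<\infty$, and by \cite{APP} for $\delta=\infty$,
\begin{equation}\label{vb}
h(b)\,v_b=W-\II_b\big(W'-h(b)\big),\qquad h(b)=\E W'(b+\zeta).
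\end{equation}

Replace $W'$ in the definition of $h$ by the two exponential terms of Lemma \ref{expansion}. Let $\beta$ be the minimiser of the resulting function and $h_*$ its minimum. Direct calculation gives
\begin{equation}\label{beta}
\beta=\frac{2\Lambda+\log a}R+O(q\Lambda),\quad a=\frac{\mu^3R^2}{m(1+R/\varphi_0)},\quad h_*=\frac q{\mu^2}\Big(1+\frac{q\beta}\mu+O(q)\Big).
\end{equation}
Put
\[
G(u)=\frac{R_q\e^{\Phi u}+\Phi\e^{-R_qu}}{R_q+\Phi}-1,\qquad F=G-G'/\varphi,\qquad\eta=q^{2\gamma/R}.
\]
Thus $\eta=q$ under \eqref{C+}. For $\beta+u\ge1$, Lemma \ref{expansion} becomes
\begin{equation}\label{FG}
\Big|\frac{W'(\beta+u)}{h_*}-1-F(u)\Big|+\Big|\frac{h(\beta+u)}{h_*}-1-G(u)\Big|\le Cq\eta\,\e^{-(R+\gamma)u}.
\end{equation}
The function $1+F$ is a positive combination of $\e^{\Phi u}$ and $\e^{-R_qu}$, so $F$ is convex. Furthermore
\begin{equation}\label{Ffacts}
F(0)=\E F(\zeta)=\E F'(\zeta)=0,\quad F'(0)=-\frac{\Phi R_q}\varphi,\quad F(u)\ge cq\,\e^{-R_qu}\ \ (u\le-1).
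\end{equation}

\bigskip

We can now define $\hat\pi$. The following definitions make no assumption on $X$. The empirical Laplace exponent at time $t$ is the convex function
\[
\psi_t(s)=s\,\frac{X_t-X_0}t+\frac{\sigma^2s^2}2+\frac1t\sum_{r\le t}\big(\e^{s\Delta X_r}-1-s\Delta X_r\big),\qquad s\in\mathbb R,
\]
where $\sigma^2t$ is read from the path as the continuous part of its quadratic variation. Let $\mu_t=\psi_t'(0)$. If $\mu_t>0$ and $\psi_t(-s)=0$ has a positive root, call it $R_t$. Let $\varphi_t$ be the positive root of $\psi_t(s)=\delta s$, with $1/\varphi_t=0$ if there is none. Let $a_t$ be the projection of
\[
\frac{\mu_t^3R_t^2}{|\psi_t'(-R_t)|(1+R_t/\varphi_t)}
\]
onto $[1/\omega,\omega]$. With $T=\omega\Lambda$, set
\begin{equation}\label{rule}
b_t=\Big(1\vee\frac{2\Lambda+\log a_t}{R_t}\Big)\wedge T+\frac{T^2}t.
\end{equation}
If $R_t$ is not defined, the first term is taken to be $T$. The second term is the safety margin.

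\emph{Let $t_j=T(1+1/\omega)^j$ for $j\ge0$. The rule $\hat\pi$ pays nothing before time $T$, and on $[t_j,t_{j+1})$ it refracts the surplus at $b_{t_j}$.}

Refraction does not involve the law of $X$. Indeed, for each fixed path, monotonicity gives a unique $L$ whose rate is $\delta$ above the threshold, $0$ below it, and in $[0,\delta]$ on it. Under \eqref{H} it coincides almost surely with the strong solution constructed in \cite{KL}.

Return to the standing assumptions. Put $\xi_t=b_t-\beta$, so that $-\beta\le\xi_t\le2T$ for $t\ge T$. We have $G(0)=G'(0)=0$, and $|G'(u)|$ and $G''(u)/R_q$ are both at most $\Phi\max(\e^{\Phi u},\e^{-R_qu})$. Hence, uniformly for $u\le2T$,
\begin{equation}\label{GPsi}
G(u)\le(1+o(1))\,\Phi\,\Psi(u),\qquad\Psi(u):=\min(Ru^2/2,|u|)\,\e^{2Ru^-}.
\end{equation}

\begin{lemma}\label{estimation}
Fix $\lambda>0$ and $\epsilon>0$.
\begin{description}
\item[(a)] $\sup_{t\ge T}\E\e^{\lambda\xi_t^-}=O(q^{-\epsilon})$, and $\sup_{t\ge q^{-1/2}}\E\Psi(\xi_t)=O(q^c)$.
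\item[(b)] Under \eqref{C+}, $\E\e^{\lambda\xi_t^-}\le\omega^C$ and $\E\Psi(\xi_t)\le\omega^C\Lambda^2(1/t+q^2)$ for $t\ge T$.
\item[(c)] Under \eqref{C+}, uniformly for $t\ge\Lambda^5$,
\[
\E_x[\Psi(\xi_t);\tau_0>t]\le(K(X)+o(1))\Lambda^2/t+\omega^Cq^2\Lambda^2.
\]
\end{description}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Choose $z_1>R$ and $r>1$ so that $\psi$ is finite near $-rz_1$. Under \eqref{C+} take $r>2$. Choose $z_2>0$, with $z_2>\varphi_0$ if $\delta<\infty$, and put
\[
D_t=\sup_{[-z_1,z_2]}\big(|\psi_t-\psi|+|\psi_t'-\psi'|\big).
\]
For $i=0,1,2$ the process $t(\psi_t^{(i)}(s)-\psi^{(i)}(s))$ is a centred L\'evy process which jumps by $\partial_s^i(\e^{-sz}-1)$ at a claim of size $z$. Its $r$-th moment at time $1$ is bounded for $s\in[-z_1,z_2]$. Since $D_t\le C\sum_{i\le2}\int_{-z_1}^{z_2}|\psi_t^{(i)}-\psi^{(i)}|$, the von Bahr--Esseen and Marcinkiewicz--Zygmund inequalities give
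\begin{equation}\label{Dmoment}
\E D_t^r\le Ct^{-\min(r-1,r/2)},\qquad t\ge1.
\end{equation}
The roots $-R$ and $\varphi_0$ are simple. So when $D_t$ is below a small constant we have $R_t=R-\psi_t(-R)/m+O(D_t^2)$ and $a_t=a+O(D_t)$, the projections are inactive, and
\begin{equation}\label{linear}
\xi_t=\frac{2\Lambda}{R^2m}\psi_t(-R)+\frac{T^2}t+O(\Lambda D_t^2+D_t+q\Lambda).
\end{equation}
As $|\xi_t|\le2T$, it follows that in all cases
\begin{equation}\label{crude}
\min(\xi_t^2,|\xi_t|)\le C\big(T^2/t+q^2\Lambda^2+T^2\min(D_t^2,1)\big).
\end{equation}

Errors in the dangerous direction are much rarer than \eqref{Dmoment} suggests. For $0<s\le z_1$ the process $t\psi_t(-s)$ has no negative jumps. With $r_0=r\wedge2$, this gives
\[
\log\E\exp\{-\vartheta t(\psi_t(-s)-\psi(-s))\}\le Ct\vartheta^{r_0},\qquad0\le\vartheta\le1.
\]
If $R_t>R+y$ then $\psi_t(-R-y)\le0$, whereas $\psi(-R-y)\ge my$. Chernoff's bound yields
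\begin{equation}\label{chernoff}
\P(R_t>R+y)\le\exp\{-ct\,(y\wedge1)^{r_0/(r_0-1)}\},\qquad y>0.
\end{equation}
Here and below an undefined $R_t$ counts as $0$. From \eqref{beta} and \eqref{rule},
\begin{equation}\label{negative}
\xi_t^-\le C\log\omega+\big(C\Lambda(R_t-R)^+-T^2/t\big)^+.
\end{equation}
For fixed $y$ and $t\ge T$, the bound \eqref{chernoff} is smaller than every power of $q$. Since $\xi_t^-\le\beta=O(\Lambda)$, taking $y$ small proves the first claim in (a). Under \eqref{C+} we have $r_0=2$. Using $(z+T^2/t)^2\ge2zT^2/t$, we get $\P(\xi_t^->C\log\omega+z)\le\e^{-c\omega z}$ for $0\le z\le\beta$. This proves the first claim in (b).

By \eqref{negative} again,
\begin{equation}\label{Psibound}
\Psi(\xi_t)\le\omega^C\min(\xi_t^2,|\xi_t|)+\e^{(2R+1)\xi_t^-}\one_{\{R_t>R+1/\Lambda\}}.
\end{equation}
Bound the first term by \eqref{crude} and \eqref{Dmoment}, and the second by Cauchy--Schwarz and \eqref{chernoff}. This gives the remaining claims in (a) and (b). Under \eqref{C+} the second term has mean at most $\omega^C\e^{-ct/\Lambda^2}$.

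For (c), let $A=\{D_t\le\Lambda^{-3/2}\}$. By \eqref{Dmoment}, $\P(A^c)\le C\Lambda^{-2}$ and $\E[D_t^2;A^c]\le C\Lambda^{2-r}/t$. Since $\omega\le\log\Lambda$, \eqref{crude} and \eqref{Psibound} show that $A^c$ contributes $o(\Lambda^2/t)+\omega^Cq^2\Lambda^2$. On $A$ we have $\xi_t=o(1)$, so $\Psi(\xi_t)\le(R/2+o(1))\xi_t^2$. The terms after the first in \eqref{linear} have $L^2$-norm $o(\Lambda/\sqrt t)+O(q\Lambda)$ on $A$. Finally, $t\psi_t(-R)$ is a centred L\'evy process with variance
\begin{equation}\label{variance}
\sigma^2R^2+\int(\e^{Rz}-1)^2\nu(\D z)=\psi(-2R)
\end{equation}
per unit time. Replace $\{\tau_0>t\}$ by $\{\tau_0>s\}$ for fixed $s$, use independence of increments, and let $s\to\infty$. This gives $\limsup_{t\to\infty}t\,\E_x[\psi_t(-R)^2;\tau_0>t]\le p(x)\psi(-2R)$, and (c) follows.
\end{proof}

\section{Verification}\label{sec3}

We make no assumption under which refraction is known to be optimal. Instead we construct an approximate solution of the Hamilton--Jacobi--Bellman inequality and keep track of its slack. Let $\Gamma$ be the generator of $X$, and put
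\[
\chi=\II_0F,\qquad k=F-\chi',\qquad g=(\Gamma-q)\chi,
\]
the last in the sense of distributions. On $(-\infty,0]$ we have $\chi=g=0$ and $k=F\ge0$. Representations similar to those in the next proof are used for convex costs in \cite{HPY}.

\begin{lemma}\label{corrector}
The function $\chi'$ is locally Lipschitz on $\mathbb R$, with $|\chi''|\le Cq$ a.e.\ on $(-\infty,1/q]$. The function $g$ is continuous and $k\ge-1$. There is $u_0$, independent of $q$, such that on $(0,\infty)$:
\begin{description}
\item[(a)] if $\delta<\infty$, then $g=-\delta k\ge0$, and $k(u)\le-cq$ for $u\ge u_0$;
\item[(b)] if $\delta=\infty$, then $k=0$ and $g(u)\ge q(u-u_0)^+/2$.
\end{description}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\delta<\infty$. If $\E f(\zeta)=0$, differentiating \eqref{resolvent} shows that $(\II_0f)'=\II_0f'$ on $(0,\infty)$. By \eqref{Ffacts} we thus have $\chi'=\II_0F'$ and $\chi''=\II_0F''$ there, and $\chi(0+)=\chi'(0+)=0$. The bound on $\chi''$ follows from \eqref{Ibound}. Since $\chi(u)=-\delta\int_0^u\mathbb W(u-z)F(z)\D z$, Laplace transforms give $g-\delta\chi'=-\delta F\one_{(0,\infty)}$. That is, $g=-\delta k\one_{(0,\infty)}$.

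Write $\tau=\tau_0^Y$ and let $f(u)$ be $\e^{\Phi u}$ or $\e^{-R_qu}$. Then $(\Gamma-q)f=0$ and $\E_u[\e^{-qn}f(Y_n);\tau>n]\to0$. Dynkin's formula at $\tau\wedge n$ and monotone convergence give $\E_u[\e^{-q\tau}f(Y_\tau)]=f(u)-\II_0f'(u)$. By linearity,
\[
1+k(u)=\E_u[\e^{-q\tau}(1+F(Y_\tau))]\ge0,\qquad k'(u)=\E_u[\e^{-q\tau}F'(Y_\tau)]\le F'(0)\,\E_u[\e^{-q\tau}],
\]
where we used the convexity of $F$. As $k(0)=0$ and $F'(0)\le-cq$, (a) holds with $u_0=1$.

Let $\delta=\infty$. Then $\chi'=F\one_{(0,\infty)}$ and $F(0)=F'(0)=0$, so $\chi\in C^2$ and only the bound on $g$ needs proof. Since $(\Gamma-q)F=q$, for $u>0$ we have
\[
g'(u)=q-\int_{(u,\infty)}F(u-z)\,\nu(\D z).
\]
The integral is non-increasing in $u$ and equals $q-\sigma^2F''(0)/2\le q$ at $u=0$. It is at most $Cq\int_{(u,\infty)}\e^{R_qz}\nu(\D z)$, which is below $q/2$ for $u\ge u_0$.
\end{proof}

In an integral $\int f(U_t)\D L_t$, a lump sum paid at time $t$ is understood to contribute $\int_{U_{t+}}^{U_t}f(y)\D y$. Given an admissible strategy, put $u_t=U_t-\beta$ and define on $[0,\sigma^\pi]$
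\[
\D Q_t=k(u_t)\,\D L_t+g(u_t)\,\D t.
\]
By Lemma \ref{corrector} this is a non-negative measure. For $\delta<\infty$ it equals $k(u_t)(\ell_t-\delta\one_{\{u_t>0\}})\D t$. We split it as $Q=Q^{\rm near}+Q^{\rm far}$, where $\D Q_t^{\rm far}=\one_{\{u_t<-1\}}F(u_t)\D L_t$. The next lemma is proved in the appendix.

\begin{lemma}\label{verification}
For every admissible strategy $\pi$,
\[
\frac{W(x)}{h_*}-v_\pi(x)+C\eta\ge\E_x\int_{[0,\sigma^\pi]}\e^{-qt}\Big(\D Q_t^{\rm near}+\frac c\Lambda\,\D Q_t^{\rm far}\Big).
\]
\end{lemma}

By \eqref{vb} and \eqref{FG}, $v_\beta(x)=W(x)/h_*+O(\eta)$. Therefore
\begin{equation}\label{vstar}
v_*(x)=W(x)/h_*+O(\eta),
\end{equation}
and \eqref{size} follows from \eqref{beta}.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose first that $\delta>\mu$. Write $b_j$, $\xi_j$ and $U_j$ for values at time $t_j$ under $\hat\pi$. Let $P_j$ be the discounted dividends paid in $[t_j,t_{j+1})$ before ruin, and let $d_j=\e^{-qt_j}\one_{\{\sigma^{\hat\pi}>t_j\}}$.

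For $\delta<\infty$ let $Z_t=\sup_{s\le t}(Y_t-Y_s)$. By time reversal, $Z_t$ is stochastically smaller than an exponential variable of rate $\varphi_0$. Considering the last time at which $U$ was below a given level, we find
\begin{equation}\label{Ubound}
U_j\le\max(X_T,2T)+Z_{t_j},\qquad U_{j+1}\le\max\big(b_j+Z_{t_{j+1}},\,U_j+Y_{t_{j+1}}-Y_{t_j}\big).
\end{equation}
For $\delta=\infty$ simply $U_{j+1}\le b_j$. In both cases $\P_x(U_j>CT+y)\le C\e^{-c(T+y)}$ for all $j$ and $y\ge0$. As $\e^{-cT}=q^{c\omega}$, the events $\{U_j>CT\}$ contribute less than any power of $q$ to the sums below, and we ignore them.

By the Markov property, $P_j$ and $d_jv_{b_j}(U_j)-d_{j+1}v_{b_j}(U_{j+1})$ have the same conditional mean given $\mathcal F_{t_j}$. Multiply by $h(b_j)/h_*$, use \eqref{vb}, and sum over $j$. The terms containing $W$ telescope, and $\E_x[d_0W(X_T)]=W(x)$. With $N_b=\II_b(W'-h(b))/h_*$ we obtain
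\[
\frac{W(x)}{h_*}-v_{\hat\pi}(x)=\sum_j\E_x\Big[\Big(\frac{h(b_j)}{h_*}-1\Big)P_j\Big]+\sum_j\E_x\big[d_jN_{b_j}(U_j)-d_{j+1}N_{b_j}(U_{j+1})\big].
\]
Call the two sums $\Sigma_1$ and $\Sigma_2$. By \eqref{vstar}, $\Reg(\hat\pi)\le\Sigma_1+\Sigma_2+C\eta$.

The dividends in a block cannot exceed $U_j$ plus the largest rise of $X$ from time $t_j$. Also $\E_0[\sup_{s\le t}X_s]\le\mu t+C$, by duality and Lundberg's inequality. Together with \eqref{FG} and \eqref{GPsi} this gives
\begin{equation}\label{S1}
\Sigma_1\le\sum_j\e^{-qt_j}\Big(\frac{\mu t_j}\omega+CT\Big)\E_x\Big[(1+o(1))\Phi\Psi(\xi_j)+Cq\eta\,\e^{2R\xi_j^-};\ \tau_0>t_j\Big]+O(q).
\end{equation}
From \eqref{Ibound} and \eqref{FG},
\begin{equation}\label{Nbound}
|N_{b_j}(y)|\le Cq\,\e^{\Phi y}\big((y-\beta)^++\xi_j^++\e^{2R\xi_j^-}\big)^2.
\end{equation}
We shall use $\sum_j\e^{-qt_j}=(1+o(1))\omega\Lambda$ and $\sum_j\e^{-qt_j}t_j/\omega=O(1/q)$.

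(i) Apply Lemma \ref{estimation}(a), splitting \eqref{S1} at $t_j=q^{-1/2}$. For every $\epsilon>0$ we get $\Sigma_1\le Cq^{-\epsilon}(q^{1/2}+q^c+\eta)$ and $|\Sigma_2|\le Cq^{1-\epsilon}$.

(ii) Now $\eta=q$, and the terms containing $\eta$ in \eqref{S1} sum to at most $\omega^Cq$. There are $O(\omega\log\Lambda)$ indices with $t_j<\Lambda^5$. By Lemma \ref{estimation}(b) each contributes at most $\omega^Cq\Lambda^2$ to $\Sigma_1+\Sigma_2$. Their total is $o(q\Lambda^3)$.

For $t_j\ge\Lambda^5/2$ we have $\E(\xi_j^+)^2\le CT\,\E\Psi(\xi_j)\le C$. These blocks are much longer than $T$ and $Y$ has negative mean, so \eqref{Ubound} gives $\E((U_{j+1}-\beta)^+)^2\le C$. By \eqref{Nbound}, the indices with $t_j\ge\Lambda^5$ therefore contribute at most $\omega^Cq\Lambda$ to $\Sigma_2$. For them $T=o(t_j/\omega)$, and by Lemma \ref{estimation}(c) their contribution to $\Sigma_1$ is at most
\[
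(K(X)+o(1))\,\frac{q\Lambda^2}\omega\sum_j\e^{-qt_j}+\omega^Cq=(K(X)+o(1))\,q\Lambda^3.
\]

(iii) Let $\delta<\mu$ and put $\bar v(x)=\delta\,\E_x\int_0^{\tau_0}\e^{-qt}\D t\ge v_*(x)$. Choose $r>0$ with $\psi(-r)+\delta r<0$. Every strategy has $U\ge Y$, and $\e^{-rY}$ is a supermartingale, so $\P_x(s\le\sigma^\pi<\infty)\le\E_x\e^{-rY_s}\le\e^{-cs}$. If $\pi$ pays nothing before time $s$, then $\sigma^\pi=\tau_0$ on $\{\sigma^\pi<s\}$, and hence
\begin{equation}\label{lowceiling}
\bar v(x)-v_\pi(x)\le\E_x\int_0^{\sigma^\pi}(\delta-\ell_t)\,\D t+\frac\delta q\,\e^{-cs}.
\end{equation}
After time $T$ the rule $\hat\pi$ pays at rate $\delta$ whenever $Y_t>2T$. Since $Y$ now has positive mean, it spends an expected time $O(T)$ below $2T$. So \eqref{lowceiling} with $s=T$ gives $\Reg(\hat\pi)=O(T)$.
\end{proof}

\begin{remark}\label{examples}\rm
Suppose $\bar\nu$ is log-convex, as it is when $\nu$ has a completely monotone density. If $s>0$ and $\psi(-s)<\infty$, then $\e^{sy}\bar\nu(y)$ is positive, convex and integrable at infinity, hence strictly decreasing. Its sine transform is therefore positive, and by \eqref{ladder} $\psi$ has no non-real zeros. So for such measures \eqref{C+} is only a moment condition.

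For premium rate $c_0$ and exponential claims of mean $1/\alpha$, it holds when the safety loading is below $100\%$, and then $K=4p(x)(\alpha-R)^2/(c_0R^3(\alpha-2R))$. For Brownian motion with drift it always holds, and $K=(1-\e^{-2\mu x/\sigma^2})\sigma^4/\mu^3$.
\end{remark}

\section{Lower bounds}\label{sec4}

We first construct the family in Theorem \ref{converse}(i). Let $\sigma B$ be the Gaussian part of $X$, and for large $n$ put
\[
f(z)=(\e^{Rz}-1)\one_{\{1/n<z<n\}},\quad S_t=-\sigma RB_t+\sum_{s\le t}f(-\Delta X_s),\quad\Xi(\theta)=\log\E\e^{\theta S_1}.
\]
Let $\P^\theta$ have density $\exp\{\theta S_t-t\Xi(\theta)\}$ with respect to $\P_x$ on paths up to time $t$. Under $\P^\theta$ the surplus is a L\'evy process $X^\theta$ with exponent
\[
\psi^\theta(s)=\psi(s)-\theta\sigma^2Rs+\int(\e^{-sz}-1)(\e^{\theta f(z)}-1)\,\nu(\D z).
\]
On vertical strips $(\psi^\theta(z)-\psi(z))/z=O(\theta)$ uniformly. By Rouch\'e's theorem and the proof of Lemma \ref{expansion}, \eqref{C+} persists for $|\theta|\le\theta_0$ if $\theta_0$ is small. So do \eqref{H} and $\mu<\delta$, and the quantities $R$, $m$, $a$, $1/\varphi_0$ are smooth in $\theta$.

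Differentiating $\psi^\theta(-R(\theta))=0$ gives $R'(0)=-\Xi''(0)/m$. By \eqref{variance}, $\Xi''(0)=\sigma^2R^2+\int f^2\D\nu$ tends to $\psi(-2R)$ as $n\to\infty$. We may thus fix $n$, and then $\theta_0$, so that
\begin{equation}\label{leastfav}
\frac{R'(\theta)^2}{\Xi''(\theta)}\ge(1-\varepsilon)\frac{\psi^\theta(-2R(\theta))}{m(\theta)^2},\qquad|\theta|\le\theta_0.
\end{equation}

Next we extract estimators from an arbitrary rule $\pi$. Fix $\alpha\in(0,1/4)$ and $M>0$. Let $s_j=q^{-\alpha}(1+\alpha)^j$, let $J$ be the largest index with $s_J\le q^{\alpha-1}$, and let $I_j=[s_j,s_{j+1})$ for $j<J$. The average level at which dividends are paid during $I_j$ is
\[
\bar U_j=\int_{I_j}U_t\,\D L_t\Big/\int_{I_j}\D L_t.
\]
We set $\bar U_j=0$ if nothing is paid or if $\sigma^\pi\le s_{j+1}$. This statistic does not involve $\theta$. We regard it as an estimator of
\[
z_q(\theta)=\frac{2\Lambda+\log a(\theta)}{R(\theta)}+\frac1{\varphi_0(\theta)},
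\]
with losses
\[
l_j(\theta)=\one_{\{\tau_0>s_{j+1}\}}\min\Big\{\frac{s_{j+1}}{\Lambda^2}\big(\bar U_j-z_q(\theta)\big)^2,M\Big\},\qquad\bar l_q(\theta)=\frac1J\sum_{j<J}\E^\theta l_j(\theta).
\]

\begin{lemma}\label{reduction}
Fix $\theta$ and suppose that $\Reg(\pi)=O(q\Lambda^3)$ under $\P^\theta$. Then
\[
\frac{\Reg(\pi)}{q\Lambda^3}\ge\frac{(1-2\alpha)\alpha}{(1+\alpha)\log(1+\alpha)}\,\frac{R(\theta)}2\big(\bar l_q(\theta)-2\alpha\sqrt M\big)-o(1).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
All notation refers to $X^\theta$. Call an event \emph{likely} if its probability tends to one, uniformly in $j$.

\emph{Step 1: the rule causes no early ruin.} Before ruin, $L$ is bounded by the running supremum of $X$. Hence $v_\pi(x)\le Cs_J+\P^\theta(\sigma^\pi>s_J)/\Phi$. Comparison with \eqref{size} gives $\P^\theta(\sigma^\pi>s_J)\ge p(x)-o(1)$. Since $\sigma^\pi\le\tau_0$, it is likely that either $\tau_0\le s_0$ or $\sigma^\pi>s_J$. In the first case every $l_j$ vanishes. In Steps 2 and 3 we work in the second case.

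\emph{Step 2: the surplus does not stray far above $\beta$.} By Lemma \ref{verification}, \eqref{vstar} and Markov's inequality, it is likely that $Q[0,s_J]\le q\Lambda^5$. We claim that then, for $1\le t\le s_J$,
\begin{equation}\label{uZH}
u_t\le C+Z_t+H_t,\qquad H_t\le C\Lambda^5,\qquad\int_1^{s_J}H_t^2\,\D t\le C\Lambda^{15},
\end{equation}
where $Z$ depends only on $X$ and its suprema over unit time intervals have uniformly exponential tails. Let $\bar u$ denote the constant $u_0$ of Lemma \ref{corrector}.

For $\delta=\infty$ take $Z_t=\sup_{t-1\le s\le t}(X_t-X_s)$ and $H_t=\int_{t-1}^t(u_s-\bar u)^+\D s$. Average the inequality $u_t\le u_s+X_t-X_s$ over $s\in[t-1,t]$ and use Lemma \ref{corrector}(b).

For $\delta<\infty$ let $A_t=\int_0^t\one_{\{u_s>\bar u\}}(\delta-\ell_s)\D s$, so that $A_{s_J}\le C\Lambda^5$ by Lemma \ref{corrector}(a). With $c_1=(\delta-\mu)/2$ take
\[
Z_t=\sup_{s\le t}\big(Y_t-Y_s+c_1(t-s)\big),\qquad H_t=\sup_{s\le t}\big(A_t-A_s-c_1(t-s)\big).
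\]
The first inequality in \eqref{uZH} follows by considering the last time at which $u\le\bar u$. The process $H$ is the content of a store with input $A$ and release rate $c_1$. It is therefore at most $A_{s_J}$, and it is positive for a total time at most $A_{s_J}/c_1$. This proves \eqref{uZH}.

Consequently it is likely that
\begin{equation}\label{likely}
\sup_{s_0\le t\le s_J}|u_t|\le\Lambda^6,\qquad\int_{I_j}(1+u_t^+)^2\D t\le\Lambda|I_j|,\qquad\int_{I_j}\D L_t=(\mu+o(1))|I_j|.
\end{equation}
The last assertion follows from the first, the identity $L=X-U$, and the law of large numbers.

\emph{Step 3: comparison with a shifted threshold.} Let $y$ belong to the finite grid $\{i\alpha\Lambda/\sqrt{s_{j+1}}:i\in\mathbb Z,\ |i|\alpha\le\sqrt M\}$, so that $|y|\le C\Lambda q^{\alpha/2}$. Let $Q^y\ge0$ be defined like $Q$, with $u_t-y$ in place of $u_t$. Put
\[
\chi_y(u)=\chi(u)-\e^{-R_qy}\chi(u-y),\qquad F_y(u)=F(u)-\e^{-R_qy}F(u-y).
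\]
The factor $\e^{-R_qy}$ is chosen so that the terms in $\e^{-R_qu}$ cancel. For $|u|\le\Lambda^6$,
\begin{equation}\label{Fy}
\begin{split}
F_y(u)&=R_q\int_0^y\e^{-R_qs}\big((1-\Phi/\varphi)\e^{\Phi(u-s)}-1\big)\D s\\
&=\Phi R_q\int_0^y\e^{-R_qs}\big(u-1/\varphi-s+O(q\Lambda^{12})\big)\D s.
\end{split}
\end{equation}
It\^o's formula, justified as in the appendix, gives
\begin{equation}\label{tangent}
(Q-\e^{-R_qy}Q^y)(I_j)=\int_{I_j}F_y(u_t)\D L_t+\chi_y(u_{s_{j+1}})-\chi_y(u_{s_j})-q\int_{I_j}\chi_y(u_t)\D t-\mathcal M^y,
\end{equation}
where $\mathcal M^y$ is the increment of a local martingale.

By Lemma \ref{corrector}, $\chi_y$ vanishes below $-1$, and $|\chi_y'(u)|\le Cq|y|(1+u^+)$ for $u\le\Lambda^6$. So on the event \eqref{likely} the three terms containing $\chi_y$ are $o(q)$. On the same event the predictable variation of $\mathcal M^y$ is at most $Cq^2y^2\Lambda|I_j|\le Cq^2\Lambda^3$. By stopping and Chebyshev's inequality, it is likely that $|\mathcal M^y|\le q\Lambda^{7/4}$ for every $y$ in the grid.

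On $\{u_t\ge-1\}$ the measure $Q-\e^{-R_qy}Q^y$ is at most $Q^{\rm near}$. On $\{u_t<-1\}$ it equals $F_y(u_t)\D L_t$. By \eqref{Fy} and \eqref{Ffacts}, this part is at most $C|y|Q^{\rm far}(I_j)=o(q)$. Thus it is likely that, for all $y$ in the grid simultaneously,
\[
Q^{\rm near}(I_j)\ge\int_{I_j}F_y(u_t)\,\D L_t-o(q\Lambda^2).
\]

We may therefore choose $y$ after seeing the block. Let $v=\bar U_j-\beta-1/\varphi=\bar U_j-z_q(\theta)+O(q\Lambda)$. Among the grid points between $0$ and $v$, let $y$ be the one farthest from $0$. Then $s_{j+1}y^2/\Lambda^2\ge l_j-2\alpha\sqrt M-o(1)$, and $\int_0^y\e^{-R_qs}(v-s)\D s\ge\e^{-R_q|y|}y^2/2$. By \eqref{Fy} and \eqref{likely}, it is likely that
\[
Q^{\rm near}(I_j)\ge q\Lambda^2\,\frac\alpha{1+\alpha}\,\frac R2\big(l_j-2\alpha\sqrt M-o(1)\big).
\]
This is trivially true when $\tau_0\le s_0$. As $Q^{\rm near}\ge0$ and $l_j\le M$, it also holds in expectation. Sum over $j$, note that $\e^{-qs_J}\to1$ and $J\sim(1-2\alpha)\Lambda/\log(1+\alpha)$, and apply Lemma \ref{verification} and \eqref{vstar}.
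\end{proof}

\begin{lemma}\label{bayes}
Let $\mathcal N$ be standard normal and let $q\downarrow0$ along a sequence. For almost every $\theta\in(-\theta_0,\theta_0)$,
\[
\limsup\bar l_q(\theta)\ge r_M(\theta):=\P^\theta(\tau_0=\infty)\ \E\min\Big\{\frac{4R'(\theta)^2}{R(\theta)^4\,\Xi''(\theta)}\,\mathcal N^2,M\Big\}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Give $\theta$ the uniform prior on a subinterval $\Theta$. Choose any $j=j(q)<J$ and put $t=s_{j+1}$, so that $t\to\infty$. The posterior density at time $t$ is proportional to $\exp\{\theta S_t-t\Xi(\theta)\}$ on $\Theta$.

Let $\vartheta$ be interior to $\Theta$. Then $\P^\vartheta$-almost surely the solution $\hat\theta_t$ of $\Xi'(\hat\theta_t)=S_t/t$ tends to $\vartheta$. By Laplace's method the posterior law of $\sqrt t(\theta-\hat\theta_t)$ converges in total variation to the centred normal law with variance $1/\Xi''(\vartheta)$. Moreover $z_q'/\Lambda\to-2R'/R^2$ uniformly. By Anderson's inequality \cite[Chapter 8]{vdV}, for every $s$ the function $y\mapsto\E\min\{(s\mathcal N-y)^2,M\}$ is smallest at $y=0$. Since $\bar U_j$ is determined by the observations, the lower limit of the posterior mean of $l_j$ is at least $r_M(\vartheta)/\P^\vartheta(\tau_0=\infty)$ on $\{\tau_0=\infty\}$.

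Fatou's lemma now gives $\liminf\int_\Theta\E^\theta l_j(\theta)\D\theta\ge\int_\Theta r_M$. As $j(q)$ was arbitrary, the same holds for $\bar l_q$. Since $\bar l_q\le M$, the reverse Fatou lemma gives $\int_\Theta\limsup\bar l_q\ge\int_\Theta r_M$. This holds for every interval $\Theta$, so Lebesgue's differentiation theorem completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{converse}}]
(i) There is nothing to prove at those $\theta$ where the upper limit is infinite. Elsewhere combine Lemmas \ref{reduction} and \ref{bayes}, and let $\alpha\downarrow0$ and then $M\uparrow\infty$ along sequences. For almost every $\theta$ the upper limit is at least
\[
\frac{2\,\P^\theta(\tau_0=\infty)\,R'(\theta)^2}{R(\theta)^3\,\Xi''(\theta)},
\]
which is at least $(1-\varepsilon)K(X^\theta)$ by \eqref{leastfav}.

\bigskip

(ii) Let $X$ satisfy \eqref{C} with $\mu>\delta$, and suppose that $\Reg(\pi)=O(\Lambda)$ along some sequence $q\downarrow0$. Apply \eqref{lowceiling} to the strategy that waits until time $C\Lambda$ and then pays at rate $\delta$. This gives $\bar v(x)-v_*(x)=O(\Lambda)$. So along the sequence, for some $M$,
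\[
\E_x\int_0^{\tau_0}\e^{-qt}\big(\delta-\ell_t\one_{\{t\le\sigma^\pi\}}\big)\D t\le M\Lambda.
\]
Take $N=4M/(\delta p(x))$. By Markov's inequality and the law of large numbers, the event
\[
A=\Big\{L_{N\Lambda\wedge\sigma^\pi}\ge1,\ \sup_{t\le N\Lambda}X_t\le2\mu N\Lambda\Big\}
\]
has probability at least $p(x)/4$ for small $q$.

Fix $0<\lambda<\min(R,1/(8\mu N))$. Let $\tilde X$ be $X$ minus an independent compound Poisson process with rate $\lambda(\mu-\delta/2)$ and exponential jumps of mean $1/\lambda$. Then $\tilde X$ has mean $\delta/2$, satisfies \eqref{C} and \eqref{H}, and has adjustment coefficient $\tilde R<\lambda$. With probability at least $q^{\lambda\mu N}p(x)/4$, the event $A$ occurs and there is no extra claim before $N\Lambda$. The rule then behaves under $\tilde X$ exactly as under $X$ up to that time, and pays one unit at levels below $2\mu N\Lambda<\tilde\beta-1$.

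By \eqref{beta} and \eqref{Ffacts} for $\tilde X$, we have $F\ge cq^{-1+2\lambda\mu N}$ at those levels. Lemma \ref{verification} and \eqref{vstar} show that the regret under $\tilde X$ is at least $c\Lambda^{-1}q^{-1+3\lambda\mu N}-C$. This is not $O(q^{-1/2})$, a contradiction.

\bigskip

(iii) Let $X^0$ be a Cram\'er--Lundberg process with premium rate $c_0$, exponential claims and mean $\mu_0\in(0,\delta)$, satisfying \eqref{H}. Let $\theta_n=2^{-n}\bar\theta$ with $\bar\theta$ small. We obtain $X^n$ from $X^{n-1}$ by subtracting an independent compound Poisson process $S^n$ with rate $\theta_nq_n$ and exponential claims of mean $\theta_n^3/q_n$. The numbers $q_n$ are chosen below. Step $n$ lowers the mean by $\theta_n^4$. So all the means lie in $[\mu_0/2,\mu_0]$, all survival probabilities are at least $\mu_0/(2c_0)$, and each $X^n$ satisfies \eqref{C} and \eqref{H}.

Suppose $X^{n-1}$ has been constructed, with mean $\mu$ and survival probability $p=p(x)$. We may assume that $q\Reg(\pi)\to0$ under $X^{n-1}$, since otherwise it is the required process. Under $X^{n-1}$, integration by parts gives
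\[
q\,\E_x\int_0^{\sigma^\pi}\e^{-qt}U_t\,\D t=x+\mu\,\E_x\int_0^{\sigma^\pi}\e^{-qt}\D t-v_\pi(x)-\E_x\big[\e^{-q\sigma^\pi}U_{\sigma^\pi}\big].
\]
The mean deficit at ruin is bounded and $\sigma^\pi\le\tau_0$. So by \eqref{size} this quantity is $o(1/q)$.

Write $\theta=\theta_n$ and consider $X^n$ with $q_n=q\downarrow0$, at discount rate $q$. The dividends paid by $\pi$ before the first jump of $S^n$ are worth at most the optimal value for $X^{n-1}$ at discount rate $(1+\theta)q$. This is $(\mu p+o(1))/((1+\theta)q)$. If that jump occurs at surplus $y$, the company survives it with probability at most $\min(1,qy/\theta^3)$, and it is then worth at most $y+c_0/q$. The later dividends are therefore worth at most
\[
\theta(1+c_0/\theta^3)\,q\,\E_x\int_0^{\sigma^\pi}\e^{-qt}U_t\,\D t=o(1/q),
\]
where the expectation refers to $X^{n-1}$.

Compare this with the strategy that waits for a long fixed time $s$ and then pays at rate $\mu(1-\theta^2)$. It is never ruined provided that $X^{n-1}\ge0$ on $[0,s]$, that $X_t^{n-1}\ge\mu(1-\theta^2/2)t$ for $t\ge s$, that $S_s^n=0$, and that $S_t^n\le\mu\theta^2t/2$ for all $t$. The last condition fails with probability at most $2\theta^2/\mu$, because $S_t^n/t$ is a reverse martingale with mean $\theta^4$. For $s$ large and $q$ small this strategy is thus worth at least $(\mu p-C\theta^2)/q$. It beats $\pi$ by at least $2c\theta_n/q$, where $c$ and $C$ do not depend on $n$.

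Choose $q_n$ so small that this holds, that $\varepsilon(q_n)\le\theta_n/n$, and that $q_n\le\theta_{n-1}^2q_{n-1}$, with $q_0=1$. The limit $X^\infty=X^0-\sum_nS^n$ is a Cram\'er--Lundberg process whose claim density is a mixture of exponentials, hence completely monotone. It agrees with $X^n$ until an independent exponential time of rate at most $\theta_n^2q_n$. Dividends after time $t$ are worth at most $\e^{-qt}(x+c_0t+c_0/q)$. So passing from $X^n$ to $X^\infty$ changes the two values just compared by at most $C\theta_n^2/q_n$. Under $X^\infty$ and for large $n$ we conclude that $q_n\mathcal R_{q_n}(\pi)\ge c\theta_n\ge cn\,\varepsilon(q_n)$.
\end{proof}

\section*{Appendix: proof of Lemma \ref{verification}}

Let $\rho$ be a smooth probability density supported in $[1,2]$, and put
\[
w(y)=\frac1{h_*}\int W(y+q^3z)\rho(z)\,\D z.
\]
Then $w$ is smooth and non-negative, and $w(x)=W(x)/h_*+O(q^2)$. Laplace transforms show that $(\Gamma-q)W$ is the unit mass at $0$. Hence $(\Gamma-q)w=0$ on $[0,\infty)$. With $u=y-\beta$, we claim that
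\begin{equation}\tag{A.1}\label{wprime}
w'(y)-1\ge
\begin{cases}
F(u)-Cq\eta\,\e^{-Ru}&\text{if }u\ge-1,\\
cF(u)/\Lambda&\text{if }-\beta\le u<-1.
\end{cases}
\end{equation}
The first line follows from \eqref{FG} and $F'(u)\ge-Cq\e^{-R_qu}$. If $1\le y<\beta-1$, the same estimates and \eqref{Ffacts} give $w'(y)-1\ge F(u)(1-C\e^{-\gamma y}-Cq^3)$. This proves the second line for $y\ge y_0$, where $y_0$ is a large constant.

Now let $0<y\le y_0+1$ and put $n=W'(y)/W(y)$. Since $W'/W$ is non-increasing, Lemma \ref{expansion} gives $n\ge c$, and $W(z)\le W(y)\e^{n(z-y)}$ for $z\ge y$. By subadditivity, $W(z)\ge W^{(0)}(z)\ge c\min(z,1)$. Therefore
\[
\frac{1-\e^{-n}}{W'(y)}\le\int_y^{y+1}\frac{\D z}{W(z)}\le C\big(1+\log^+(1/y)\big).
\]
So $w'\ge c/(q\Lambda)$ on $[0,y_0]$, where $F(u)\le C/q$. This completes the proof of \eqref{wprime}.

Put $\tilde w(y)=w(y)-\chi(y-\beta)$. Below $\beta$ this equals $w$. Above $\beta$, \eqref{wprime} and $k\ge-1$ give $\tilde w'(y)\ge-Cq\eta\,\e^{-Ru}$. Since $w(\beta)\ge c/q$, we have $\tilde w\ge0$ everywhere.

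It\^o's formula applies to $\chi(u_t)$ with $(\Gamma-q)\chi=g$. To see this, mollify $\chi$. Since $\Gamma$ commutes with convolution, Lemma \ref{corrector} shows that the mollified versions of $\chi$, $\chi'$ and $g$ converge uniformly on every half-line $(-\infty,n]$. After localisation the martingale parts converge in $L^2$.

Let $T_n=\sigma^\pi\wedge n\wedge\inf\{t:X_t>n\}$. Applying It\^o's formula to $\e^{-qt}\tilde w(U_t)$ and using $\tilde w\ge0$, we obtain
\[
w(x)\ge\E_x\int_{[0,T_n]}\e^{-qt}\big(\tilde w'(U_t)\,\D L_t+g(u_t)\,\D t\big).
\]
By \eqref{wprime},
\[
\tilde w'(U_t)\,\D L_t+g(u_t)\,\D t\ge(1-Cq\eta)\,\D L_t+\D Q_t^{\rm near}+\frac c\Lambda\,\D Q_t^{\rm far}.
\]
Let $n\to\infty$ by monotone convergence. Since $v_\pi(x)\le x+1/\Phi\le C/q$, the lemma follows.\hfill$\Box$

\end{document}
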